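# Rigidity of Clean Single-Valued Polylogarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlton, Duhr and Gangl constructed, in each weight, a single-valued function that satisfies the identities of multiple polylogarithms with all products removed. We determine all such functions. In weight $n\ge2$ the Borel measurable ones form the weight $n$ part of a free Lie algebra with one generator in each positive weight. Moreover, for a measurable function all these identities follow from path composition, affine invariance, duplication and double shuffle. The proof rests on an extension of Bloch's characterisation of the dilogarithm to all weights by a single equation: the measurable translation-invariant solutions of the duplication equation in $n+1$ variables are single-valued polylogarithms, and they form a space of dimension $(2n)!/(n+1)!$.

## 1 Introduction

### 1.1 Background and first definitions

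A multiple polylogarithm (MPL) of weight $n$ is an iterated integral

$$I(x_0;x_1,\dots,x_n;x_{n+1})=\int_{x_0<t_1<\dots<t_n<x_{n+1}}\frac{dt_1}{t_1-x_1}\cdots\frac{dt_n}{t_n-x_n},$$

regularised by tangential base points when it diverges. The series form in depth $k$ is

$$\operatorname{Li}_{m_1,\dots,m_k}(z_1,\dots,z_k)=(-1)^kI\big(0;(z_1\cdots z_k)^{-1},\{0\}^{m_1-1},\dots,z_k^{-1},\{0\}^{m_k-1};1\big).\tag{1.1}$$

Multiplying the integrals gives the *shuffle* relations, and multiplying the series gives the *stuffle* relations.

At algebraic arguments $I$ has a motivic lift $I^{\mathfrak m}$. We call a combination of such lifts *decomposable* if it is a sum of products of motivic MPLs of positive weight. The main theorem of Charlton, Duhr and Gangl [CDG, Theorem 1.1] provides a real-analytic single-valued function $I^{\rm csv}$ that turns every decomposable combination into zero. We take this property as a definition.

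**Definition 1.1.** A function $F\colon\mathbb C^{n+2}\to\mathbb C$ is *clean* if the following holds for every variety $Z$ over $\overline{\mathbb Q}$, all morphisms $\xi_k\colon Z\to\mathbb A^{n+2}$ and all $c_k\in\mathbb Q$. If $\sum_kc_kI^{\mathfrak m}(\xi_k(t))$ is decomposable for every $t\in Z(\overline{\mathbb Q})$, then $\sum_kc_kF(\xi_k(t))=0$ for every $t\in Z(\mathbb C)$.

A *stratum* is the set of points with a given pattern of equalities among the coordinates. If $F$ is continuous on each stratum, then by density of algebraic points it suffices to test the case where $Z$ is a point. In that case Definition 1.1 is exactly the conclusion of [CDG, Theorem 1.1].

### 1.2 Characterising polylogarithms by their identities

Bloch [Bl] proved that a measurable solution of the five-term relation is a multiple of the Bloch–Wigner function $P_2$. Goncharov [G1, Theorem 1.10] showed that the continuous solutions of his trilogarithm equation are spanned by $P_3(z)$ and $P_2(z)\log|z|$. Here $P_n$ is Zagier's single-valued polylogarithm [Z].

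In higher weight, clean functions can be obtained from real mixed Hodge–Tate structures. This is done by Beilinson and Deligne [BD] and, through Hodge correlators, by Goncharov [G4]. Malkin [M] proved the double shuffle relations for Hodge correlators. Kupers, Rudenko and Sierra [KRS1, KRS2] recently gave a complete presentation of MPLs modulo products over number fields, whose main ingredient is a new family of decomposition relations. We do not use that presentation.

These results construct clean functions and describe their relations. In [CDG, Remark 5.4] it is asked which alternatives to $I^{\rm csv}$ exist in higher depth. We answer this question, and we show that a few classical relations already force the answer.

### 1.3 The classification

The substitution $t\mapsto t^2$ in an iterated integral ending at $\infty$ leads to the *duplication equation*

$$G(a_0^2,\dots,a_n^2)=\sum_{\epsilon_1,\dots,\epsilon_n=\pm1}G(a_0,\epsilon_1a_1,\dots,\epsilon_na_n).\tag{1.2}$$

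Let $\mathfrak l$ be the free Lie algebra over $\mathbb C$ on generators $D_1,D_2,\dots$ of weights $1,2,\dots$. In Section 3.2 we attach to each $\psi\in\mathfrak l_n$ a function $I^\psi$. It is obtained by replacing the Dynkin projector in the construction of [CDG] by $\psi$, and it is single-valued and real-analytic on each stratum.

**Theorem 1.2.** *Let $n\ge2$ and let $F\colon\mathbb C^{n+2}\to\mathbb C$ be Borel measurable. The following are equivalent.*

**(a)** *$F$ is clean.*

**(b)** *There is a Borel function $G$ on $\mathbb C^{n+1}$ with*

$$F(x_0;x_1,\dots,x_n;x_{n+1})=G(x_0,x_1,\dots,x_n)-G(x_{n+1},x_1,\dots,x_n)$$

*such that:*

1. *$G$ is invariant under $x_i\mapsto\alpha x_i+\beta$ for $\alpha\ne0$, and satisfies (1.2) on $\mathbb C^{n+1}$;*
2. *for $0<r<n$, the sum of $G(x_0,\,\cdot\,)$ over the shuffles of $(x_1,\dots,x_r)$ with $(x_{r+1},\dots,x_n)$ is zero;*
3. *for $0<r<n$, the stuffle expansion of $\operatorname{Li}_{1,\dots,1}(z_1,\dots,z_r)\operatorname{Li}_{1,\dots,1}(z_{r+1},\dots,z_n)$ vanishes on a dense Zariski open set when $I$ is replaced by $F$ in (1.1).*

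**(c)** *$F=I^\psi$ for some $\psi\in\mathfrak l_n$.*

*The element $\psi$ is unique. Hence the Borel clean functions of weight $n$ form a space of dimension $\frac1n\sum_{d\mid n}\mu(d)2^{n/d}$.*

The implication (c)⇒(a) is the argument of [CDG]. It is also what Hodge theory predicts, since the Lie algebra of real mixed Hodge–Tate structures is free on one generator in each weight. The substance of the theorem is (b)⇒(c).

The analytic part of the proof uses only one equation. Put

$$X=\{x\in\mathbb C^{n+1}:x_i\ne x_j\text{ for }i\ne j\},\qquad \widetilde X=\{a\in\mathbb C^{n+1}:a_i\ne\pm a_j\text{ for }i\ne j\}.$$

Call $G\colon X\to\mathbb C$ a *solution* if it is Lebesgue measurable, is invariant under $x_i\mapsto x_i+\beta$, and satisfies (1.2) on $\widetilde X$.

A *hypertree* is a collection of subsets of $\{0,\dots,n\}$, each of size at least two, whose incidence graph with $\{0,\dots,n\}$ is a tree. It is *ordered* if each subset is given as a list that begins with its two smallest elements in increasing order. We write $C(x_0,\dots,x_k)$ for the weight $k$ function of [CDG] with end point $\infty$, before real or imaginary parts are taken (see Section 3.3).

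**Theorem 1.3.** *Let $n\ge1$. Every solution is real-analytic. The products*

$$\prod_{(i_0,\dots,i_k)\in\mathcal T}C(x_{i_0},\dots,x_{i_k}),\qquad\mathcal T\text{ an ordered hypertree},\tag{1.3}$$

*form a basis of the space of solutions, which has dimension $(2n)!/(n+1)!$.*

For $n=1$ this is Cauchy's equation for the logarithm. For $n=2$ and $G=g\big(\frac{x_2-x_0}{x_1-x_0}\big)$, equation (1.2) is the five-term relation

$$g(xy)=g(x)+g(y)+g\Big(\frac{x(1-y)}{x-1}\Big)+g\Big(\frac{y(1-x)}{y-1}\Big),$$

with $x=\frac{a_2-a_0}{a_1-a_0}$ and $y=\frac{a_2+a_0}{a_1+a_0}$. So Theorem 1.3 extends Bloch's theorem to every weight.

Measurability cannot be omitted (Remark 6.3). In particular, our argument does not decide whether the relations in (b) generate all motivic relations algebraically.

Sections 2 and 3 contain the algebraic preparations and the definition of $I^\psi$. We prove Theorem 1.3 in Section 4 and Theorem 1.2 in Section 5. Section 6 treats small weights and depth one.

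## 2 Graded Hopf algebras and the descent algebra

The material of this section is classical; see [GKL, R].

### 2.1 Convolution and the Dynkin operator

Let $H$ be a graded connected commutative Hopf algebra over $\mathbb C$, with antipode $S$, and let $p_k$ be the projection onto weight $k$. The free algebra $\mathcal D=\mathbb C\langle p_1,p_2,\dots\rangle$ maps to $\operatorname{End}(H)$, with multiplication going to the convolution $\varphi\star\psi=m(\varphi\otimes\psi)\Delta$.

Let $D_k\in\mathcal D_k$ be the weight $k$ component of the Dynkin operator $S\star\sum_jjp_j$. It equals $kp_k$ plus a polynomial in $p_1,\dots,p_{k-1}$, so the $D_k$ generate $\mathcal D$ freely. We identify $\mathfrak l$ with the Lie algebra they generate.

By [CDG, Proposition 2.4], $\Pi=D_n/n$ annihilates products and is the identity modulo products in weight $n$.

### 2.2 The action on words

Now let $H$ be a shuffle algebra, with product $\sqcup\!\sqcup$ and the deconcatenation coproduct. A *rearrangement operator* is a map

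$$\psi(y_1\cdots y_n)=\sum_{\sigma\in S_n}c_\sigma\,y_{\sigma(1)}\cdots y_{\sigma(n)},$$

with coefficients independent of the letters. It commutes with substitutions of letters.

**Lemma 2.1.** *A rearrangement operator is induced by an element of $\mathfrak l_n$ if and only if*

1. *it annihilates all shuffle products of non-empty words, and*
2. *$c_\sigma$ is unchanged when two neighbouring entries of $(\sigma(1),\dots,\sigma(n))$ whose values differ by at least $2$ are interchanged.*

*The inducing element is unique. Elements of $\mathfrak l$ annihilate products in every $H$.*

*Proof.* Let $R(\sigma)$ be the set of $i$ such that $i+1$ precedes $i$ in $\sigma$. The operator $p_{k_1}\star\dots\star p_{k_r}$ is the sum of the $\sigma$ with $R(\sigma)\subseteq\{k_1,k_1+k_2,\dots\}$. By inclusion–exclusion, $\mathcal D_n$ acts faithfully, and its image consists of the operators for which $c_\sigma$ depends only on $R(\sigma)$.

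The permutations with a given $R(\sigma)$ are the linear extensions of a partial order. Any two of them are connected by interchanges of neighbouring incomparable entries, and these are the moves in (2). So (2) characterises $\mathcal D_n$.

Define an algebra map $\delta\colon\mathcal D\to\mathcal D\otimes\mathcal D$ by $\delta p_k=\sum_ip_i\otimes p_{k-i}$, where $p_0=1$. Then $\psi(uv)=m(\delta\psi)(u\otimes v)$ in every $H$. Taking $u$ and $v$ to be words whose letters are all distinct, we see that (1) holds exactly when $\psi$ is primitive. The $D_k$ are therefore primitive free generators, so the primitive elements are the Lie polynomials in them. ∎

The Poincaré–Birkhoff–Witt theorem gives $\prod_n(1-t^n)^{\dim\mathfrak l_n}=(1-2t)/(1-t)$. This yields the dimension formula in Theorem 1.2.

We also use the following standard congruences modulo shuffle products. Here $y$ is a letter and the tilde denotes reversal:

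$$u\,y\,v\equiv(-1)^{|u|}\,y\,(\tilde u\sqcup\!\sqcup v),\qquad \tilde w\equiv(-1)^{|w|-1}w.\tag{2.1}$$

## 3 Symbols and single-valued polylogarithms

### 3.1 Review of symbols

Let $U$ be a smooth connected complex variety, and let $\Omega(U)$ be the span of the forms $d\log f$ with $f$ a unit on $U$. Let $\mathcal B_m(U)$ be the space of homotopy-invariant iterated integrals of length at most $m$ of these forms, viewed as functions on the universal cover. Put $\mathcal B(U)=\bigcup_m\mathcal B_m(U)$.

The terms of length $m$ define the *symbol* $\mathcal S_m\colon\mathcal B_m\to\Omega(U)^{\otimes m}$, whose kernel is $\mathcal B_{m-1}$. Symbols commute with pull-back and turn products into shuffle products.

The space $\Omega(X)$ has the basis $\omega_{ij}=\omega_{ji}=d\log(x_i-x_j)$. We use three standard facts [Ch, Ko, Br1].

**(S1)** Let $U$ be the complement of a hyperplane arrangement, and $\mathcal O(U)$ its ring of holomorphic functions. Multiplication identifies $\mathcal O(U)\otimes\mathcal B(U)$ with the holomorphic functions on the universal cover that are killed by a power of the augmentation ideal of $\pi_1(U)$. This follows by applying Chen's $\pi_1$ theorem on each fibre of the cover.

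**(S2)** Let $\gamma_{ij}$ be a meridian of $x_i=x_j$ and $f\in\mathcal B_m(X)$. Then $(\gamma_{ij}-1)f\in\mathcal B_{m-1}(X)$, with symbol $2\pi\mathrm i\,\iota_{ij}\mathcal S_m(f)$. The operator $\iota_{ij}$ removes an initial letter $\omega_{ij}$ and kills all other words.

**(S3)** View a symbol on $X$ as a linear form on the free algebra on the dual letters $t_{ij}$. It vanishes on the ideal generated by $[t_{ij},t_{kl}]$ and $[t_{ij},t_{ik}+t_{jk}]$, for distinct indices. The quotient by this ideal is spanned by the *sorted* words, those in which the smaller index of the letters weakly increases.

We also need *polarisation*: if $f_i,g_i$ are holomorphic on a connected open set and $\sum f_i\overline{g_i}=0$, then $\sum f_i(x)\overline{g_i(y)}=0$ for all $x,y$. Hence $\mathcal B\otimes\overline{\mathcal B}$ embeds in the real-analytic functions on the universal cover.

An element $G$ has *length at most $m$* if it lies in $\sum_{p+q=m}\mathcal B_p\otimes\overline{\mathcal B_q}$. Its leading part then consists of tensors $s_{p,q}\in\Omega^{\otimes p}\otimes\overline\Omega{}^{\otimes q}$ with $p+q=m$. We put $\mathcal S_m(G)=s_{m,0}$.

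**Lemma 3.1.** *Let $G$ be single-valued on $X$, of length at most $m$, with $\mathcal S_m(G)=0$. Then $G$ has length at most $m-1$, and $G=0$ if $m=0$.*

*Proof.* By (S2), the equation $(\gamma_{ij}-1)G=0$ gives $(\iota_{ij}\otimes1)s_{p+1,q}=(1\otimes\iota_{ij})s_{p,q+1}$ for $p+q=m-1$ and all $i,j$. So $s_{p+1,q}=0$ implies $s_{p,q+1}=0$. ∎

### 3.2 The functions $I^\psi$

We recall the following from [Br2, G3] and [CDG, Section 3]. The de Rham MPLs $I^{\mathfrak{dr}}$ generate a graded connected commutative Hopf algebra, which is a quotient of the ring of motivic MPLs. Brown's single-valued period is a ring homomorphism sending $I^{\mathfrak{dr}}(x)$ to $I^{\rm sv}(x)$. On each stratum $I^{\rm sv}$ is single-valued, has length at most $n$, and has the same symbol as $I$. The symbol turns the coproduct into deconcatenation.

Let $\psi\in\mathfrak l_n$. The coproduct formula expresses $\psi(I^{\mathfrak{dr}}(x))$ as a universal polynomial in de Rham MPLs of subsequences of $x$. We define $I^\psi(x)$, for all $x\in\mathbb C^{n+2}$, by evaluating this polynomial on the corresponding $I^{\rm sv}$. On every stratum,

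$$\mathcal S_n(I^\psi)=\psi\,\mathcal S_n(I).\tag{3.1}$$

**Proposition 3.2.** *The function $I^\psi$ is clean.*

*Proof.* The operator $\psi$ annihilates products, so $I^\psi$ satisfies the required identities at algebraic points. It is also continuous on each stratum. ∎

### 3.3 Moving the end point to infinity

Put $J(x_0,\dots,x_n)=I(x_0;x_1,\dots,x_n;\infty)$, with a tangential base point at $\infty$. Choose $c\notin\{x_0,\dots,x_n\}$ and put $x_i'=1/(x_i-c)$. For $A\subseteq[n]=\{1,\dots,n\}$, let $x'_{i,A}$ be $0$ if $i\in A$ and $x_i'$ otherwise. The substitution $t\mapsto1/(t-c)$ gives

$$J(x)=\sum_{A\subseteq[n]}(-1)^{|A|}I(x_0';x'_{1,A},\dots,x'_{n,A};0).\tag{3.2}$$

For a clean $F$, define $F_\infty(x)$ by the right-hand side of (3.2) with $F$ in place of $I$.

**Proposition 3.3.** *Let $n\ge2$ and let $F$ be clean and Borel. Then $F_\infty$ does not depend on $c$, and condition (b) holds with $G=F_\infty$.*

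*Proof.* Motivic iterated integrals are functorial and satisfy the path composition and shuffle formulas [DG]. So (3.2) holds motivically. Since $n\ge2$, a change of path or of tangent vector alters $J^{\mathfrak m}$ only by decomposable terms.

Modulo such terms, path composition and reversal give

$$I^{\mathfrak m}(x_0;x_1,\dots,x_n;x_{n+1})\equiv J^{\mathfrak m}(x_0,x_1,\dots,x_n)-J^{\mathfrak m}(x_{n+1},x_1,\dots,x_n).$$

The substitutions $t\mapsto\alpha t+\beta$ and $t\mapsto t^2$ give (b1) for $J^{\mathfrak m}$. For the second substitution we use $d\log(t^2-a^2)=d\log(t-a)+d\log(t+a)$, which is valid for $a=0$ as well. The shuffle product gives (b2). The stuffle relations are motivic by [G2], and this gives (b3).

Rewrite these identities by (3.2), treating $c$ as a parameter. Definition 1.1 then transfers them, together with the independence of $c$, to $F$ and $F_\infty$. Finitely many values of $c$ suffice for all $x$, so $F_\infty$ is Borel. ∎

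We put $C=I^\Pi_\infty$ for $n\ge2$, and $C(x_0,x_1)=-\log|x_0-x_1|^2$.

Let $\mathbf J$ be the symbol of $J$ on $X$. By (3.1) and (3.2),

$$\mathcal S_n(I^\psi_\infty)=\psi\mathbf J.\tag{3.3}$$

The differential equation for $I$ gives $\mathbf J(x_0)=1$ and, with $\omega_{n,n+1}=0$,

$$\mathbf J(x_0,\dots,x_n)=\sum_{k=1}^n\mathbf J(x_0,\dots,\widehat{x_k},\dots,x_n)\otimes(\omega_{k,k+1}-\omega_{k-1,k}).$$

Regard $\omega_{ij}$ as an edge joining $i$ and $j$. A *tree word* is a word of length $n$ whose letters form a spanning tree of $\{0,\dots,n\}$. A *tree tensor* is a linear combination of tree words.

In the recursion, the last letter attaches a leaf $k\ne0$. By induction $\mathbf J$ is a tree tensor. For the same reason, its parts supported on the star with centre $0$ and on the path $0,1,\dots,n$ are

$$\mathbf J_{\rm star}=(-1)^n\omega_{0n}\cdots\omega_{02}\,\omega_{01},\qquad \mathbf J_{\rm path}=(-1)^n\omega_{01}\omega_{12}\cdots\omega_{n-1,n}.\tag{3.4}$$

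## 4 The duplication equation

Write $q(a)=(a_0^2,\dots,a_n^2)$, $E=\{1\}\times\{\pm1\}^n$ and $\mathbf 1=(1,\dots,1)$. Then $q$ and each $\epsilon\in E$ map $\widetilde X$ to $X$, and (1.2) reads $q^*G=\sum_\epsilon\epsilon^*G$.

### 4.1 Regularity

The first lemma adapts the usual averaging argument for measurable solutions of functional equations [Bl, J]. The second uses Abel's method of removing terms by differentiation.

**Lemma 4.1.** *Let $G\colon X\to\mathbb C$ be measurable and translation invariant. If (1.2) holds at all $a\in\widetilde X$ with non-zero coordinates, then $G$ is smooth.*

*Proof.* Put $x^{(0)}=x$. Let $x^{(j)}$ be a coordinatewise square root of $x^{(j-1)}-t_j\mathbf 1$, where $t_j$ is not a coordinate of $x^{(j-1)}$. Applying (1.2) $n+1$ times gives

$$G(x)=\sum_\beta G(b_\beta(x,t)),\qquad t=(t_1,\dots,t_{n+1}),\tag{4.1}$$

where the $b_\beta$ are finitely many branches of $x^{(n+1)}$. We have

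$$\frac{\partial x_i^{(n+1)}}{\partial t_j}=-\prod_{l=j}^{n+1}\big(2x_i^{(l)}\big)^{-1}.$$

After rescaling the rows, the columns of this matrix are $v_1=\mathbf 1$ and $v_{j+1}=2v_jx^{(j)}$, with coordinatewise products.

Fix $x=x^*$ and $t_1,\dots,t_{j-1}$. The functions $t_j\mapsto x_i^{(j)}$ have distinct branch points, so they are linearly independent. Also $v_j$ has no zero entry. Hence, for $j\le n$, the vector $v_{j+1}$ lies in the span of $v_1,\dots,v_j$ for only finitely many $t_j$. We can therefore choose the $t_j$ one after another so that the Jacobian is invertible on every branch.

So there are a neighbourhood $N$ of $x^*$, a polydisc $P$ and a compact set $K\subset X$ with the following property. For $x\in N$, each map $b_\beta(x,\cdot)\colon P\to K$ is injective, with Jacobian uniformly bounded away from zero.

The measure of $\{b\in K:|G(b)|>M\}$ tends to $0$ as $M\to\infty$. For large $M$ we can thus find, for each $x\in N$, a point $t\in P$ at which every term of (4.1) is at most $M$ in absolute value. Hence $G$ is locally bounded.

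Now integrate (4.1) against a bump function of $t$ with integral $1$, and take $b=b_\beta(x,t)$ as the variable of integration in each term. This writes $G(x)$ as the integral of $G(b)$ against a kernel that is smooth in $x$. ∎

**Lemma 4.2.** *A solution $G$ is locally a finite sum $\sum f_i\overline{g_i}$ with $f_i,g_i$ holomorphic.*

*Proof.* The holomorphic vector field $\sum_i\epsilon_i\,\partial/\partial a_i$ kills $G(\epsilon a)$, by translation invariance. These fields commute, so their product kills $q^*G$. Substituting $x=q(a)+t\mathbf 1$, we find that near a given point $x^*$ the function $G$ is killed by

$$Q_t=\prod_{\epsilon\in E}\Big(\sum_i\epsilon_i\sqrt{x_i-t}\;\frac{\partial}{\partial x_i}\Big)$$

for all $t$ in a small disc away from the $x_i^*$.

Suppose that $\xi$ is a common zero of the principal symbols of the $Q_t$ at $x^*$. Then one factor $\sum_i\epsilon_i\sqrt{x_i^*-t}\,\xi_i$ vanishes identically in $t$, so $\xi=0$. By the Nullstellensatz, the ideal generated by finitely many of these principal symbols contains all monomials of some degree $m$. The same then holds near $x^*$, with coefficients holomorphic in $x$.

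Thus, on the common kernel of the $Q_t$, every $\partial^\alpha$ of order $m$ is a combination of those of lower order, with holomorphic coefficients. This applies to all $\bar\partial^\beta G$, and to all $\bar\partial^\beta\overline G$ because $\overline G$ is also a solution. So the matrix $M=(\partial^\alpha\bar\partial^\beta G)_{|\alpha|,|\beta|<m}$ satisfies

$$dM=AM+M\overline A{}^{\,\top}$$

for a matrix $A$ of holomorphic $1$-forms.

Let $U(x)$ be the solution of $dU=AU$ along the segment from $x^*$ to $x$, with $U(x^*)=1$. It is holomorphic in $x$, and $M(x)=U(x)M(x^*)\overline{U(x)}{}^{\top}$. One entry of this identity is the claim. ∎

### 4.2 Monodromy and growth

**Proposition 4.3.** *Let $V$ be a local system of finite rank on $X$ consisting of holomorphic functions killed by $\sum_i\partial/\partial x_i$. If $q^*V\subseteq\sum_\epsilon\epsilon^*V$ on $\widetilde X$, then every section of $V$ lies in $\mathcal B(X)$.*

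*Proof.* *Step 1: the monodromy is unipotent.* Each $\epsilon\colon\widetilde X\to X$ is a Zariski open embedding, so it is surjective on fundamental groups. The same holds for $q$, since a loop in $X$ can be translated into the region $\operatorname{Re}x_i>0$ and then lifted by the principal square root. Therefore these maps pull simple local systems back to simple ones.

Let $V_1$ be a composition factor of $V$. By hypothesis, $q^*V_1\cong\epsilon^*V_2$ for some $\epsilon$ and some composition factor $V_2$. The system $\epsilon^*V_2$ has trivial monodromy around the hyperplane $\epsilon_ia_i+\epsilon_ja_j=0$. But $q$ maps a meridian of this hyperplane to a meridian of $x_i=x_j$. These meridians normally generate $\pi_1(X)$, so $V_1$ is trivial.

*Step 2: the coefficients satisfy a duplication system.* By (S1) there is a smallest subspace $W\subset\mathcal O(X)$ with $V\subseteq W\otimes\mathcal B(X)$, and it is finite-dimensional. The field $\sum_i\partial/\partial x_i$ kills $V$ and $\mathcal B(X)$. By the uniqueness in (S1), it also kills $W$.

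The map $q^*\colon\mathcal B(X)\to\mathcal B(\widetilde X)$ is injective. So the uniqueness in (S1) on $\widetilde X$ gives $q^*W\subseteq\sum_\epsilon\epsilon^*W$. If the vector $h$ lists a basis of $W$, there are constant matrices $A_\epsilon$ with

$$h(q(a))=\sum_\epsilon A_\epsilon\,h(\epsilon a).\tag{4.2}$$

*Step 3: the coefficients are constant.* Let $\rho(x)=\max_{i,j}|x_i-x_j|$, and put

$$L(x)=|\log\rho(x)|+\sum_{i<j}\log\frac{\rho(x)}{|x_i-x_j|}.$$

The sets $\{L\le R\}$ are compact modulo translation.

Given $x$, choose $k,l$ with $|x_k-x_l|$ minimal, and translate so that $x_k=0$. Write $\rho=\rho(x)$. Every $a$ with $q(a)=x$ satisfies

$$\sqrt{\rho/2}\le\rho(a)\le2\sqrt\rho,\qquad\frac{\rho(a)}{|a_i-a_j|}\le\frac{4\rho}{|x_i-x_j|},\qquad\frac{\rho(a)}{|a_k-a_l|}\le2\Big(\frac{\rho}{|x_k-x_l|}\Big)^{1/2}.$$

Up to additive constants, no term of $L$ increases in passing from $x$ to $a$, while the first term and the largest term of the sum are halved. Hence $L(a)\le\vartheta L(x)+c$, with $\vartheta=1-\frac1{n(n+1)}$ and $c$ depending only on $n$.

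By (4.2), the function $\nu(R)=\sup_{L\le R}\|h\|$ satisfies $\nu(R)\le K\nu(\vartheta R+c)$ for a constant $K$. It therefore grows at most polynomially in $R$. On a complex line meeting $X$, the function $h$ thus grows at most like a power of a logarithm, both at the finitely many deleted points and at infinity. By the theorems of Riemann and Liouville, $h$ is constant. ∎

### 4.3 Tree symbols

**Proposition 4.4.** *Every solution $G$ lies in $\mathcal B(X)\otimes\overline{\mathcal B(X)}$ and has length at most $n$. Its symbol $\mathcal S_n(G)$ is a tree tensor, which vanishes only if $G=0$.*

*Proof.* Write $G=\sum f_i\overline{g_i}$ locally, with as few terms as possible. By polarisation, the span of the $f_i$ depends only on $G$ and is compatible with restriction to smaller connected open sets. These spans form a local system $V$.

Polarising translation invariance and (1.2) shows that $V$ satisfies the hypotheses of Proposition 4.3. So the $f_i$ lie in $\mathcal B(X)$. The same argument for $\overline G$ applies to the $g_i$.

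Let $G\ne0$ have length exactly $m$. By Lemma 3.1, $T=\mathcal S_m(G)$ is non-zero, and it satisfies $q^*T=\sum_\epsilon\epsilon^*T$. In the basis $\omega_{ij}^\pm=d\log(a_i\mp a_j)$ of $\Omega(\widetilde X)$ we have

$$q^*\omega_{ij}=\omega_{ij}^++\omega_{ij}^-,\qquad\epsilon^*\omega_{ij}=\omega_{ij}^{\epsilon_i\epsilon_j}.$$

Let $\omega_{i_1j_1}\cdots\omega_{i_mj_m}$ occur in $T$. Comparing the coefficients of its $2^m$ signed versions shows that

$$E\to\{\pm1\}^m,\qquad\epsilon\mapsto(\epsilon_{i_1}\epsilon_{j_1},\dots,\epsilon_{i_m}\epsilon_{j_m})$$

is a bijection. Counting gives $m=n$, and injectivity says that the graph of the word is connected. So the word is a tree word. ∎

*Proof of Theorem 1.3.* *Upper bound.* By Proposition 4.4 and (S3), a solution is determined by the coefficients of the sorted tree words in its symbol. Such a word amounts to a spanning tree together with, for each vertex $i$, an ordering of the neighbours larger than $i$.

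Cut this ordering just before each left-to-right minimum, and put $i$ in front of each piece. This gives a bijection between sorted tree words and ordered hypertrees. So the dimension is at most the number of ordered hypertrees.

*The products are solutions.* Each $C$ is translation invariant, is invariant under $x\mapsto-x$, and satisfies (1.2) in its own variables. This is Proposition 3.3, and it is obvious in weight one. For a hypertree $\mathcal T$, restriction of signs is a bijection

$$\{\pm1\}^{n+1}/\pm1\longrightarrow\prod_{A\in\mathcal T}\{\pm1\}^A/\pm1.$$

Hence, for the product (1.3), the right-hand side of (1.2) factors, and (1.3) is a solution.

*The products are independent.* By (3.3), the symbol of $C(x_{i_0},\dots,x_{i_k})$ is congruent to $\mathbf J(x_{i_0},\dots,x_{i_k})$ modulo shuffle products. We claim that these tensors are linearly independent modulo shuffle products, as $(i_0,\dots,i_k)$ runs over the lists beginning with their two smallest elements in increasing order.

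Fix a set $A$ of size $k+1$ with minimum $i_0$. Send to zero all letters other than $\omega_{i_0j}$ with $j\in A$. This is a map of shuffle algebras, and it kills the tensors attached to other sets of the same size. By (3.4), it sends those attached to $A$ to the words $\pm\omega_{i_0i_k}\cdots\omega_{i_0i_1}$. These are multilinear words with a fixed last letter, so they are independent modulo shuffles. This proves the claim.

A shuffle algebra is a polynomial algebra [R]. The symbols of the functions $C$ are therefore algebraically independent, and the distinct monomials (1.3) are linearly independent.

*Counting.* A subset of size $k+1$ has $(k-1)!$ admissible orderings. So the exponential generating function $\Theta(z)$ of ordered hypertrees with a marked vertex satisfies

$$\Theta=z\exp\sum_{k\ge1}\frac{\Theta^k}{k}=\frac{z}{1-\Theta}.$$

The coefficient of $z^{n+1}$ in $\Theta$ is the Catalan number $\frac1{n+1}\binom{2n}n$. Multiplying by $(n+1)!$ and forgetting the marked vertex gives $(2n)!/(n+1)!$. ∎

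### 4.4 Coinciding arguments

**Lemma 4.5.** *Let $G$ be a translation-invariant Borel function satisfying (1.2) on all of $\mathbb C^{n+1}$. If $G$ vanishes on $X$, then $G=0$.*

*Proof.* Suppose not. Among the strata on which $G$ is not identically zero, choose one with the largest number $m+1$ of distinct coordinates. Then $m<n$. The restriction of $G$ to this stratum is a function $g$ of $m+1$ distinct variables, one for each block of equal coordinates.

Let $a$ be constant on the blocks, with $q(a)$ in the stratum. Suppose first that $a$ has no zero coordinate. If $\epsilon$ is not constant on some block, then $\epsilon a$ has more than $m+1$ distinct coordinates, so $G(\epsilon a)=0$. Hence $g$ satisfies the duplication equation in $m+1$ variables at such points.

By Lemma 4.1, $g$ is continuous; for $m=0$ it is constant. So the equation for $g$ also holds when one of the variables is zero.

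Now let $a$ vanish on a block of size $b\ge2$. The signs on that block have no effect. So (1.2) for $G$ says that $g(q(a))$ equals $2^{b-1}$ times the right-hand side of the equation for $g$. Thus $g(q(a))=2^{b-1}g(q(a))$, and $g(q(a))=0$. Every point of the stratum is a translate of such a point $q(a)$, which is a contradiction. ∎

## 5 Clean single-valued polylogarithms

### 5.1 Double shuffle relations for tree tensors

Let $T$ be a tree tensor, and let $\rho=\rho_1\cdots\rho_n$ be an ordering of $[n]$, with $\rho_0=0$. Introduce a letter $\eta_A$ for each non-empty $A\subseteq[n]$. We define $T\langle\rho\rangle$ and $T[\rho]$ by the substitutions

$$T\langle\rho\rangle\colon\ \omega_{ij}\mapsto\omega_{\rho_i\rho_j},\qquad T[\rho]\colon\ \omega_{ij}\mapsto\eta_{\{\rho_{i+1},\dots,\rho_j\}}\quad(i<j),$$

and extend linearly in $\rho$. We say that $T$ satisfies *double shuffle* if

$$T\langle u\sqcup\!\sqcup v\rangle=0\quad\text{and}\quad T[u\sqcup\!\sqcup v]=0\tag{5.1}$$

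for all non-empty words $u,v$ such that $uv$ is an ordering of $[n]$.

**Lemma 5.1.** *If $F$ and $G$ satisfy (b), then $T=\mathcal S_n(G|_X)$ satisfies double shuffle.*

*Proof.* The first relation in (5.1) is the symbol of (b2).

For the second, put $y_i^\rho=z_{\rho_1}\cdots z_{\rho_i}$. Invert and relabel the variables in (b3). Its terms of depth $n$ become, up to a common sign, $F(0;y_n^\rho,\dots,y_1^\rho;1)$ with $\rho$ running over $u\sqcup\!\sqcup v$. By (b2) and (2.1), such a term equals

$$(-1)^{n-1}\big(G(0,y_1^\rho,\dots,y_n^\rho)-G(1,y_1^\rho,\dots,y_n^\rho)\big).$$

The first summand does not depend on $z_{\rho_1}$, by scale invariance. Each term of lower depth depends on at most $n-1$ monomials in $z$. So, on a dense Zariski open subset of the torus,

$$\Phi(z):=\sum_{\rho\in u\sqcup\!\sqcup v}G(1,y_1^\rho,\dots,y_n^\rho)$$

is a sum of functions $\Phi_1,\dots,\Phi_N$, where $\Phi_\alpha$ is invariant under a non-trivial cocharacter $\lambda_\alpha$.

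Choose multiplicatively independent $h_1,\dots,h_N\in\mathbb C^\times$. For $B\subseteq\{1,\dots,N\}$, put $\tau_B=\prod_{\alpha\in B}\lambda_\alpha(h_\alpha)$. Then $\tau_B\ne1$ for $B\neq\emptyset$. Taking differences removes all the $\Phi_\alpha$, so

$$\sum_B(-1)^{|B|}\,\Phi(\tau_Bz)=0$$

on a dense Zariski open set.

Take the symbol of this identity. Write $z_A=\prod_{i\in A}z_i$. The letters that occur are the linearly independent forms $d\log z_i$ and $d\log(1-cz_A)$. Keep only the words all of whose letters have the form $\eta_A=d\log(1-z_A)$.

For a tree word and an ordering $\rho$, the $n$ associated characters $z_A$ form a basis of the character lattice. If $B\ne\emptyset$, one of them is non-trivial on $\tau_B$, so $B$ contributes nothing. The term $B=\emptyset$ contributes $T[u\sqcup\!\sqcup v]$, which therefore vanishes. ∎

**Lemma 5.2.** *A tree tensor $T$ that satisfies double shuffle and has $T_{\rm star}=0$ is zero.*

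*Proof.* Suppose $T\ne0$, and let $d$ be the largest degree of the vertex $0$ among the words of $T$. Then $d<n$. In a word attaining $d$, choose a vertex $k\ne0$ not adjacent to $0$.

By (2.1) and the first relation in (5.1), $T$ is a combination of tensors $T\langle\rho\rangle$ with $\rho_1=k$. So $T$ contains a word $w$ in which $0$ has degree $d$ and is not adjacent to $1$. Let $j\ge2$ be the smallest neighbour of $0$ in $w$.

Let $\mathbf w=w[12\cdots n]$. It is a word in letters $\eta_A$, and we call these sets $A$ the sets of $\mathbf w$. One of them is $[j]$. Let $f(\rho)$ be the coefficient of $\mathbf w$ in $T[\rho]$. Then:

- $f(12\cdots n)\ne0$;
- $f$ vanishes on shuffle products;
- $f(\rho)=0$ unless the elements of $[j]$ occupy consecutive positions in $\rho$.

Put $s=(j+1)\cdots n$, and let $uv$ be an ordering of $[j]$ with $u,v$ non-empty. If a letter of $u$ follows a letter of $s$ in a shuffle of $u$ with $vs$, then $[j]$ is not consecutive. Hence

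$$0=f(u\sqcup\!\sqcup vs)=f\big((u\sqcup\!\sqcup v)s\big).$$

By (2.1) applied to the first $j$ letters, $f(\rho')\ne0$ for $\rho'=j\,(j-1)\cdots1\,s$. Thus $\mathbf w=w'[\rho']$ for some word $w'$ of $T$.

The degree of $0$ in $w'$ is the number of sets of $\mathbf w$ that contain $\rho_1'=j$. The $d$ sets coming from edges of $w$ at $0$ all contain $j$, by the minimality of $j$.

There is one more such set. The path from $1$ to $0$ in $w$ must leave $\{1,\dots,j-1\}$, and none of these vertices is adjacent to $0$. So $w$ has an edge $\{i,l\}$ with $1\le i<j\le l$, and its set $\{i+1,\dots,l\}$ contains $j$. Hence $0$ has degree at least $d+1$ in $w'$, a contradiction. ∎

### 5.2 Proof of Theorem 1.2

Proposition 3.2 gives (c)⇒(a), and Proposition 3.3 gives (a)⇒(b). Assume (b). By Proposition 4.4 and Lemma 5.1, $T=\mathcal S_n(G|_X)$ is a tree tensor satisfying double shuffle.

*Step 1: an operator.* There is a unique rearrangement operator $\psi$, with coefficients $c_\sigma$, such that

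$$T_{\rm star}=(-1)^n\psi(\omega_{0n}\cdots\omega_{01}).$$

The star part of $T\langle\rho\rangle$ is $(-1)^n\psi(\omega_{0\rho_n}\cdots\omega_{0\rho_1})$. So the first relation in (5.1) says that $\psi$ annihilates shuffle products. In particular $\psi\circ\Pi=\psi$.

*Step 2: $T=\psi\mathbf J$.* The tensor $\Pi\mathbf J$ is the symbol of $I^\Pi_\infty$. It satisfies double shuffle by Propositions 3.2 and 3.3 and Lemma 5.1. Since $\psi$ commutes with substitutions of letters, $\psi\mathbf J=\psi\Pi\mathbf J$ also satisfies double shuffle. By (3.4) it has the same star part as $T$. Lemma 5.2 now gives $T=\psi\mathbf J$.

*Step 3: $\psi\in\mathfrak l_n$.* Put $y_i=\omega_{i-1,i}$. By (3.4),

$$T_{\rm path}=(-1)^n\sum_\sigma c_\sigma\,y_{\sigma(1)}\cdots y_{\sigma(n)}.$$

If $|i-j|\ge2$, the edges $y_i$ and $y_j$ are disjoint. Since $T$ is a symbol, (S3) shows that its coefficients do not change when two such neighbouring letters are interchanged. This is condition (2) of Lemma 2.1, and condition (1) was checked in Step 1. So $\psi\in\mathfrak l_n$.

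*Step 4: conclusion.* By (3.3), the restriction of $G-I^\psi_\infty$ to $X$ is a solution with zero symbol. It vanishes by Proposition 4.4. By Lemma 4.5, $G=I^\psi_\infty$ on all of $\mathbb C^{n+1}$, and hence $F=I^\psi$.

Finally, $I^\psi$ determines $I^\psi_\infty$, hence the star part of $\psi\mathbf J$, hence $\psi$. This proves uniqueness. ∎

## 6 Examples in small weights and depths

The first dimensions are as follows.

| weight $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| solutions of the duplication equation | 4 | 30 | 336 | 5040 | 95040 |
| clean functions | 1 | 2 | 3 | 6 | 9 |

Let $e_k$ be the weight $k$ component of the convolution logarithm $\log_\star(\mathrm{id})$. The $e_k$ are the Eulerian idempotents. They also generate $\mathfrak l$ freely [GKL].

### 6.1 Parity

The function $I^{\rm csv}$ is the real part of $I^\Pi$ for odd $n$ and its imaginary part for even $n$. Like $P_n$, it satisfies

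$$F(\bar x)=(-1)^{n-1}F(x).\tag{6.1}$$

**Corollary 6.1.** *For $n\ge2$, the Borel clean functions satisfying (6.1) are spanned by the $I^\psi$ with $\psi$ a Lie monomial in an odd number of the $e_k$. In particular, cleanness and (6.1) determine $I^{\rm csv}$ up to a scalar if and only if $n\le3$.*

*Proof.* By [CDG, Proposition 4.4], $I^\psi(\bar x)=(-1)^nI^{S\circ\psi}(x)$. Composition with $S$ respects convolution and sends $\mathrm{id}$ to its convolution inverse, so it sends $e_k$ to $-e_k$. A monomial with $r$ factors therefore gives a function of parity $(-1)^{n-r}$. Now apply Theorem 1.2.

For $n\le3$, the only non-zero monomial with $r$ odd is $e_n$. For $n\ge4$ there is also $[e_1,[e_1,e_{n-2}]]$. ∎

### 6.2 Depth one

**Corollary 6.2.** *For $n\ge2$, the restrictions of the Borel clean functions to the arguments $(0;1,\{0\}^{n-1};z)$ span the same space as*

$$\log^k|z|\;P_{n-k}(z),\qquad0\le k\le n-2.$$

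*Proof.* Put $\ell=\log^{\mathfrak{dr}}z$ and $\Lambda=\sum_{n\ge1}\operatorname{Li}^{\mathfrak{dr}}_n(z)u^n$. Then $\Delta\Lambda=1\otimes\Lambda+\Lambda\otimes\exp(u\ell)$, and hence

$$\log_\star(\mathrm{id})(\Lambda)=\Lambda\cdot\frac{u\ell}{\exp(u\ell)-1}.$$

By [CDG, Proposition 3.3], the single-valued period of the coefficient of $u^n$ is $2P_n(z)$ for odd $n$ and $2\mathrm iP_n(z)$ for even $n$.

For $\varphi,\chi\in\mathfrak l$, the same coproduct formula gives

$$[\varphi,\chi](\operatorname{Li}_n^{\mathfrak{dr}})=\varphi(\operatorname{Li}^{\mathfrak{dr}}_{n-1})\,\chi(\ell)-\chi(\operatorname{Li}^{\mathfrak{dr}}_{n-1})\,\varphi(\ell).$$

So a bracket of two elements of weight at least two contributes zero, and bracketing with $e_1$ multiplies by $\pm\log|z|^2$. The claim follows by induction on $n$. ∎

In particular, $I^{e_n}$ extends a non-zero multiple of Zagier's $P_n$ to a clean function in all depths; compare [BD]. For $n=3$ the two functions in Corollary 6.2 are those of Goncharov's theorem.

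**Remark 6.3.** Some regularity assumption is necessary in Theorem 1.2. If $\psi\ne0$, then $I^\psi$ is non-constant on the open stratum. Choose two points, each with algebraically independent coordinates, at which it takes different values. Let $\sigma$ be an automorphism of $\mathbb C$ over $\overline{\mathbb Q}$ that maps the first point to the second.

Then $I^\psi\circ\sigma$ is clean. It agrees with $I^\psi$ at all algebraic points but not everywhere, so it is not of the form (c). The same construction, applied to $C$, shows that measurability is needed in Theorem 1.3.
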